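\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{bemerk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\iR}{\mathbb{R}}
\newcommand{\iT}{\mathbb{T}}
\newcommand{\Ho}{\mathring{H}^1_2(\Omega)}
\newcommand{\Hm}{H^{-1}(\Omega)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\begin{center}
{\bf\Large Bounded weak solutions of time-fractional porous medium type equations with measurable coefficients: existence, uniqueness and non-uniqueness}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study degenerate subdiffusion problems whose coefficients are only measurable in time and space. Bounded weak solutions are constructed for every kernel of type $\mathcal{PC}$ and, if the source is bounded, for every continuous nondecreasing nonlinearity. They obey a pointwise in time $L_\infty$-estimate and can be selected so as to satisfy the $L_1$-contraction and comparison principles. For the nonlinearity $|u|^{m-1}u$ and symmetric coefficients, bounded weak solutions are unique when $0<m<2$, with no additional regularity assumption. For large $m$, uniqueness is false. We give counterexamples for the fractional derivative of any order $\alpha\in(0,1)$ when $m\sin^2(\pi\alpha/4)>1$, and for a derivative of distributed order when $m>2$. In particular, the exponent $2$ is sharp.
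\end{abstract}

\section{Introduction}
Given a bounded domain $\Omega\subset\iR^d$ and $T>0$, we put $\Omega_T=(0,T)\times\Omega$ and study
\begin{equation}\label{P}
\left\{\begin{aligned}
\partial_t\big(k\ast[u-u_0]\big)-\dv\big(A(t,x)\nabla\varphi(u)\big)&=f&&\text{in }\Omega_T,\\
\varphi(u)&=0&&\text{on }(0,T)\times\partial\Omega,\\
u|_{t=0}&=u_0&&\text{in }\Omega,
\end{aligned}\right.
\end{equation}
where $(k\ast v)(t)=\int_0^tk(t-s)v(s)\,ds$. The following assumptions are in force throughout.
\begin{itemize}
\item[{\bf($\mathcal{PC}$)}] $k\in L_{1,loc}(\iR_+)$ is nonnegative and nonincreasing, and $k\ast l=1$ on $(0,\infty)$ for some $l\in L_{1,loc}(\iR_+)$.
\item[{\bf(HA)}] $A\in L_\infty(\Omega_T;\iR^{d\times d})$ and $(A\xi|\xi)\ge\nu|\xi|^2$ a.e.\ for all $\xi\in\iR^d$, with some $\nu>0$.
\item[{\bf(H$\varphi$)}] $\varphi:\iR\to\iR$ is continuous and nondecreasing, and $\varphi(0)=0$.
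\item[{\bf(Hd)}] $u_0\in L_\infty(\Omega)$ and $f\in L_2(\Omega_T)$.
\end{itemize}
With $g_\beta(t)=t^{\beta-1}/\Gamma(\beta)$, the pair $(k,l)=(g_{1-\alpha},g_\alpha)$ yields the fractional derivative of order $\alpha\in(0,1)$. The kernel $k=\int_0^1g_\beta\,d\beta$ yields a derivative of distributed order, which models ultraslow diffusion, see \cite[Section 6]{VZ}. The model nonlinearity is $\varphi(r)=|r|^{m-1}r$ with $m>0$.

The existence of a bounded weak solution of \eqref{P} is the main theorem of Wittbold, Wolejko and Zacher \cite[Theorem 6.1]{WWZ}. They require that $l\in L_p((0,T))$ for some $p>1$, that $\varphi$ is $C^1$ and strictly increasing near $0$, that $\varphi'(r)\ge\mu>0$ for large $|r|$, and that
\begin{equation}\label{WWZf}
f\in L_{q_1}((0,T);L_{q_2}(\Omega)),\qquad \frac{p'}{q_1}+\frac{d}{2q_2}<1 .
\end{equation}
For strictly increasing $\varphi$, they also prove an $L_1$-contraction estimate, and hence uniqueness, among solutions with
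\begin{equation}\label{extra}
k\ast(u-u_0)\in{}_0H^1_1((0,T);L_1(\Omega)),
\end{equation}
and they leave open when \eqref{extra} holds. The construction of entropy solutions in \cite{SW} assumes \eqref{extra} for the approximating solutions. Uniqueness is known for various elliptic operators that do not depend on time \cite{Aka,BGI,JW,KK}, and for the operator $\Delta(a(t,x)\varphi(u))$ \cite{VWZ}. These results do not cover a measurable matrix $A(t,x)$, and to our knowledge the uniqueness question for \eqref{P} has remained open.

We prove three results. The first, Theorem \ref{Exist}, extends the existence theorem of \cite{WWZ} to all $\mathcal{PC}$ kernels. If $f$ is bounded, nothing beyond (H$\varphi$) is needed, so fast diffusion and Stefan type nonlinearities are included. For unbounded $f$, condition \eqref{WWZf} is replaced by a weaker one, which comes with a pointwise estimate. For the fractional derivative and $\varphi'(r)\ge\mu$ for $|r|\ge R\ge|u_0|_{L_\infty(\Omega)}$, this estimate reads
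\[
|u(t)|_{L_\infty(\Omega)}\le R+C(d,q)(\nu\mu)^{-\frac d{2q}}\big(g_{\alpha(1-\frac d{2q})}\ast|f|_{L_q(\Omega)}\big)(t).
\]
Moreover, our solutions satisfy the $L_1$-contraction and comparison principles without \eqref{extra}.

The second result, Theorem \ref{Unique}, concerns $\varphi(r)=|r|^{m-1}r$. If $A$ is symmetric and $0<m<2$, then bounded weak solutions, of any sign, are unique for every $\mathcal{PC}$ kernel. Nonsymmetric $A$ are allowed in a smaller range of $m$. The proof uses a convex function of two solutions. It is related to the contractions $\int|u_1^a-u_2^a|^p$ that Chmaycem, Jazar and Monneau \cite{CJM} found for nonnegative solutions of $u_t=\Delta u^m$ in the same range of $m$.

The third result, Theorem \ref{Non}, shows that {\em uniqueness is false} under the hypotheses of \cite[Theorem 6.1]{WWZ}. It fails in a disc, with symmetric $A$, bounded positive data and nonnegative solutions, in each of the following cases:
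\begin{itemize}
\item for the fractional derivative of any order $\alpha$, if $m>\sin^{-2}(\pi\alpha/4)$;
\item for the derivative of distributed order, if $m>2$;
\item for every $\mathcal{PC}$ kernel, with one fixed $\varphi\in C^{1,1}(\iR)$.
\end{itemize}
In particular, weak solutions need not satisfy \eqref{extra}. The construction draws on two known phenomena. Critical space-time homogenization of nonlinear diffusion produces coefficients that depend on the solution (Akagi and Oka \cite{AO}, for the usual time derivative). Equations $-(a(x,u)u')'=f$ with rough $a$ can have several solutions (Andr\'e and Chipot \cite{AC}). We let $A$ oscillate ever faster towards $\partial\Omega$, in such a way that a larger solution loses less mass through the boundary.

For the derivative of distributed order and symmetric $A$, the threshold for uniqueness is therefore exactly $m=2$. We do not decide the endpoint $m=2$, nor, for a fixed $\alpha$, the range $2\le m\le\sin^{-2}(\pi\alpha/4)$, which shrinks to the point $2$ as $\alpha\to1$.

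Section \ref{S2} contains the convexity inequality on which all estimates rest. Section \ref{S3} treats smooth non-degenerate $\varphi$. Existence, uniqueness and non-uniqueness are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}.

\section{Preliminaries}\label{S2}
We write $|\cdot|_q$ for the norm of $L_q(\Omega)$, and $\langle\cdot,\cdot\rangle$ for the duality between $\Hm$ and $\Ho$. A {\em weak solution} of \eqref{P} is a function $u\in L_2(\Omega_T)$ with $\varphi(u)\in L_2((0,T);\Ho)$ and
\begin{equation}\label{weak}
u=u_0+l\ast\big[f+\dv(A\nabla\varphi(u))\big]\quad\text{in }L_2((0,T);\Hm).
\end{equation}
Convolution with $k$ shows that this is the notion of \cite[Section 6]{WWZ}. We use two results from that paper.
\begin{itemize}
\item[(F1)] If $\varphi\in C^1(\iR)$ and $0<c_0\le\varphi'\le c_1$, then \eqref{P} has a weak solution, which belongs to $L_2((0,T);\Ho)$ \cite[Theorem 4.2]{WWZ}.
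\item[(F2)] If $u_n=u_0+l\ast g_n$ is bounded in $L_2(\Omega_T)$ and $g_n$ is bounded in $L_2((0,T);\Hm)$, then $(u_n)$ is relatively compact in $L_2((0,T);\Hm)$ \cite[Theorem 3.3]{WWZ}.
\end{itemize}

For $\gamma\ge0$ let $r_\gamma$ solve $r_\gamma+\gamma\,l\ast r_\gamma=l$, and set $h_\gamma=\gamma r_\gamma$ and $s_\gamma=1-1\ast h_\gamma$. The functions $l$, $r_\gamma$, $s_\gamma$ are nonnegative, and $h_n\ast g\to g$ as $n\to\infty$ in $L_p((0,T);X)$, for $p<\infty$ and any Banach space $X$; see \cite{CN,Za} and \cite[Section 2]{WWZ}. The resolvent identity
\begin{equation}\label{res}
r_\gamma-r_{\gamma'}=(\gamma'-\gamma)\,r_\gamma\ast r_{\gamma'}
\end{equation}
shows that $r_\gamma$ is nonincreasing in $\gamma$. Hence $r_\gamma\le l$, and $s_\gamma\geq0$ gives $|r_\gamma|_{L_1((0,T))}\le1/\gamma$. We can thus define nonnegative kernels in $L_1((0,T))$ by
\[
l_0=l,\qquad l_\theta=\frac{\sin\pi\theta}{\pi}\int_0^\infty\gamma^{\theta-1}r_\gamma\,d\gamma\quad(0<\theta<1).
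\]
If $l=g_\alpha$, the Laplace transform gives $l_\theta=g_{\alpha(1-\theta)}$.

The next lemma is a version of the convexity inequality and the Yosida regularization of \cite{KSVZ,Za}.

\begin{lemma}\label{Conv}
Let $z=z_0+l\ast g\in L_2(\Omega_T)^N$ with $z_0\in L_2(\Omega)^N$ and $g\in L_2((0,T);\Hm)^N$. Let $E\ge0$ be a function on a subset of $L_2(\Omega)^N$ containing $z_0$ and almost all $z(t)$. Suppose that $Y:=E(z)\in L_1((0,T))$, that $\psi\in L_2((0,T);\Ho)^N$, and that $\psi(t)$ is a subgradient of $E$ at $z(t)$ for a.a.\ $t$. Then for every $\gamma\ge0$,
\begin{equation}\label{conv1}
Y\le s_\gamma E(z_0)+r_\gamma\ast\big(\gamma Y+\langle g,\psi\rangle\big)\quad\text{a.e.\ in }(0,T).
\end{equation}
Furthermore,
\begin{equation}\label{conv2}
-\int_0^T\langle g,\psi\rangle\,dt\le|k|_{L_1((0,T))}E(z_0).
\end{equation}
\end{lemma}
\begin{proof}
From $r_n=l-h_n\ast l$ we get
\[
(h_n\ast g)(t)=n\Big(s_n(t)[z(t)-z_0]+\int_0^th_n(t-s)[z(t)-z(s)]\,ds\Big).
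\]
With $\tilde Y=Y-E(z_0)$, the subgradient inequality yields $\langle h_n\ast g,\psi\rangle\ge n(\tilde Y-h_n\ast\tilde Y)$. We convolve with $r_\gamma$ and use \eqref{res} to obtain
\[
r_\gamma\ast\langle h_n\ast g,\psi\rangle\ge h_n\ast(\tilde Y-\gamma r_\gamma\ast\tilde Y).
\]
Letting $n\to\infty$ gives \eqref{conv1}. For \eqref{conv2}, take $\gamma=0$, drop $Y\ge0$, convolve with $k$ and evaluate at $T$.
\end{proof}

\section{$L_1$- and $L_\infty$-bounds in the non-degenerate case}\label{S3}
In this section we assume
\begin{itemize}
\item[{\bf(N$\varphi$)}] $\varphi\in C^1(\iR)$, $\varphi'$ is Lipschitz continuous, and $0<c_0\le\varphi'\le c_1$.
\end{itemize}
The first estimate follows by a classical argument, cf.\ Artola \cite{Art}.

\begin{lemma}\label{NDcontr}
Assume (N$\varphi$). Weak solutions $u_1,u_2$ with data $(u_{0,i},f_i)$ satisfy
\begin{equation}\label{contr}
|(u_1-u_2)_+(t)|_1\le|(u_{0,1}-u_{0,2})_+|_1+\big(l\ast|(f_1-f_2)_+|_1\big)(t),\quad\text{a.a.\ }t\in(0,T).
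\end{equation}
In particular, \eqref{P} has exactly one weak solution.
\end{lemma}
\begin{proof}
Let $w=u_1-u_2$ and $H_\delta(r)=\int_0^r\min\{s_+/\delta,1\}\,ds$. We have
\[
\nabla\varphi(u_1)-\nabla\varphi(u_2)=\varphi'(u_1)\nabla w+(\varphi'(u_1)-\varphi'(u_2))\nabla u_2 .
\]
So, by Young's inequality,
\[
\big(A\nabla[\varphi(u_1)-\varphi(u_2)]\,\big|\,\nabla H_\delta'(w)\big)\ge\frac{\chi_{\{0<w<\delta\}}}{\delta}\big(\nu c_0|\nabla w|^2-C\delta|\nabla u_2||\nabla w|\big)\ge-C'\delta|\nabla u_2|^2 .
\]
Apply \eqref{conv1} with $z=w$, $E(w)=\int_\Omega H_\delta(w)\,dx$ and $\gamma=0$, and let $\delta\to0$. Existence is (F1).
\end{proof}

The following bound is proved by a level set iteration of De Giorgi type in which the levels depend on time. No higher integrability of $l$ is used.

\begin{satz}\label{Bound}
Assume (N$\varphi$). Let $\max\{1,d/2\}<q\le\infty$, $\theta=d/(2q)$ and $R\ge|u_0|_\infty$. If $q<\infty$, assume that $\varphi'(r)\ge\mu>0$ for $|r|\ge R$. Then the weak solution satisfies
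\begin{equation}\label{sup}
|u(t)|_\infty\le R+C_*(\nu\mu)^{-\theta}\big(l_\theta\ast|f|_q\big)(t),\quad\text{a.a.\ }t\in(0,T),
\end{equation}
where $C_*$ depends only on $d$ and $q$. For $q=\infty$ the factor $C_*(\nu\mu)^{-\theta}$ equals $1$.
\end{satz}
\begin{proof}
By symmetry it suffices to bound $u$ from above. By truncation and \eqref{contr} we may assume that $f$ is bounded. Put $F=|f|_q$.

If $q=\infty$, apply \eqref{conv1} with $z=u-R-l\ast F$, $E(z)=\frac12|z_+|_2^2$ and $\gamma=0$. Here $E(z_0)=0$ and $\langle g,z_+\rangle\le0$, so $z\le0$. In particular $u$ is bounded. From now on let $q<\infty$.

{\em Step 1.} Let $\kappa=R+l\ast b\ge R$, where $b,\rho\in L_\infty((0,T))$, $\rho\ge0$ and $b\ge-\rho$. Suppose that $|\{u(t)>\kappa(t)\}|\le a$ for a.a.\ $t$. We claim that, with $c=c(d,q)>0$,
\begin{equation}\label{level}
|(u-\kappa)_+|_q\le r_\gamma\ast(F+a^{1/q}\rho),\qquad\gamma=c\,\nu\mu\,a^{-2/d}.
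\end{equation}
Put $z=u-\kappa$ and $z_\eps=(z_+^2+\eps^2)^{1/2}$. The convex functional $E(z)=|z_\eps|_q$ has the subgradient $\psi=Y^{1-q}z_\eps^{q-2}z_+$, where $Y=E(z)$, and $E(z_0)=\eps|\Omega|^{1/q}$. Since $|\psi|_{q'}\le1$ and $|\psi|_1\le a^{1/q}$, we have $\int_\Omega(f-b)\psi\,dx\le F+a^{1/q}\rho$. The function $z_\eps^{q/2}-\eps^{q/2}\in\Ho$ vanishes outside a set of measure at most $a$. So the Faber--Krahn inequality gives
\[
\int_\Omega(A\nabla\varphi(u)|\nabla\psi)\,dx\ge\nu\mu\min\{1,q-1\}\,Y^{1-q}\int_\Omega z_\eps^{q-2}|\nabla z_+|^2\,dx\ge\gamma\,Y^{1-q}\big|z_\eps^{q/2}-\eps^{q/2}\big|_2^2 .
\]
The quantity $Y-Y^{1-q}|z_\eps^{q/2}-\eps^{q/2}|_2^2$ lies in $[0,Y]$ and tends to $0$ as $\eps\to0$. Thus \eqref{level} follows from \eqref{conv1} by dominated convergence.

{\em Step 2.} Let $a_j=2^{-jd/2}|\Omega|$ and $\gamma_j=c\nu\mu a_j^{-2/d}=2^j\gamma_0$. Starting from $\kappa_0=R$ and $\rho_0=0$, define
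\[
\delta_j=a_{j+1}^{-1/q}\,r_{\gamma_j}\ast(F+a_j^{1/q}\rho_j),\qquad\kappa_{j+1}=\kappa_j+\delta_j,\qquad\rho_{j+1}=\gamma_j\delta_j .
\]
Then $\delta_j=l\ast(a_{j+1}^{-1/q}F+2^\theta\rho_j-\rho_{j+1})$. By induction, $\kappa_j=R+l\ast b_j$ with $b_j\ge-\rho_j$. Another induction, using \eqref{level} and Chebyshev's inequality, gives $|\{u(t)>\kappa_j(t)\}|\le a_j$. Hence $u\le R+\sum_j\delta_j$.

With $\delta_{-1}=0$ we can write
\[
\delta_j=a_{j+1}^{-1/q}\,r_{\gamma_j}\ast F+2^{\theta-1}h_{\gamma_j}\ast\delta_{j-1}.
\]
By \eqref{res}, $h_{\gamma_j}\ast r_{\gamma_i}\le(1-2^{i-j})^{-1}r_{\gamma_i}$ for $i<j$. Since $\prod_{n\ge1}(1-2^{-n})^{-1}<4$, it follows that
\[
\sum_j\delta_j\le4\sum_j\sum_{i\le j}2^{(\theta-1)(j-i)}a_{i+1}^{-1/q}\,r_{\gamma_i}\ast F\le C(\nu\mu)^{-\theta}\sum_i\gamma_i^\theta\,r_{\gamma_i}\ast F .
\]
As $r_\gamma$ is nonincreasing in $\gamma$, the last sum is at most $C\,l_\theta\ast F$.
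\end{proof}

\section{Bounded weak solutions in the degenerate case}\label{S4}
We return to general $\varphi$ and put $\Phi(r)=\int_0^r\varphi$. Data $(u_0,f)$ satisfying (Hd) are called {\em admissible} if the following holds for some $q\in(\max\{1,d/2\},\infty]$, with $\theta=d/(2q)$, and some $R\ge|u_0|_\infty$.
\begin{itemize}
\item[{\bf(Hf)}] $N:=\big|\,l_\theta\ast|f|_q\big|_{L_\infty((0,T))}<\infty$. If $q<\infty$, there are $\mu>0$ and $M>R+C_*(\nu\mu)^{-\theta}N$ such that $\varphi(r)-\mu r$ is nondecreasing on $[R,M]$ and on $[-M,-R]$.
\end{itemize}

\begin{satz}\label{Exist}
Assume ($\mathcal{PC}$), (HA) and (H$\varphi$). There is a map $S$ which assigns to all admissible data a bounded weak solution $u=S(u_0,f)$ of \eqref{P} and has the following properties.
\begin{itemize}
\item[(i)] Estimate \eqref{sup} holds for every choice of $q,R,\mu$ as in (Hf).
\item[(ii)] If $C_P$ is the Poincar\'e constant of $\Omega$, then
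\[
|\nabla\varphi(u)|_{L_2(\Omega_T)}^2\le\frac2\nu\,|k|_{L_1((0,T))}|\Phi(u_0)|_1+\frac{C_P^2}{\nu^2}\,|f|^2_{L_2(\Omega_T)} .
\]
\item[(iii)] Any two solutions $u_i=S(u_{0,i},f_i)$ satisfy \eqref{contr}. In particular, $S$ preserves order.
\end{itemize}
\end{satz}

\begin{bemerk}{\em
(a) For $q=\infty$ there is no condition on $\varphi$. Then \eqref{sup} cannot be improved, since $u=u_0+l\ast f$ if $\varphi=0$.

(b) For $q<\infty$, the condition on $\varphi$ holds whenever $\varphi'(r)\ge c|r|^{-\sigma}$ for large $|r|$, with $0\le\sigma<1/\theta$: take $\mu=cM^{-\sigma}$ and $M$ large. This includes $|r|^{m-1}r$ for all $m>0$, as well as logarithmic growth.

(c) If $f\in L_\infty((0,T);L_q(\Omega))$, then $N<\infty$ for every $\mathcal{PC}$ kernel.

(d) The theorem contains \cite[Theorem 6.1]{WWZ}, whose statement and proof also use $f\in L_2(\Omega_T)$. Indeed, let $l\in L_p((0,T))$ and assume \eqref{WWZf}. Interpolation with $L_2(\Omega_T)$ allows us to assume $q_2>1$. From $r_\gamma\le l$ and $|r_\gamma|_{L_1}\le1/\gamma$ we get $|r_\gamma|_{L_{q_1'}}\le C(1+\gamma)^{p'/q_1-1}$. So $l_\theta\in L_{q_1'}((0,T))$ for $q=q_2$, and $N<\infty$.
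}\end{bemerk}

\begin{proof}[Proof of Theorem \ref{Exist}]
Define $\varphi_n$ as follows: extend $\varphi|_{[-n,n]}$ by constants, mollify with radius $1/n$, subtract the value at $0$, and add $r/n$. Then $\varphi_n$ satisfies (N$\varphi$) and $\varphi_n\to\varphi$ locally uniformly. Let $S_n$ be the solution map for $\varphi_n$, given by Lemma \ref{NDcontr}.

Fix admissible data and put $u_n=S_n(u_0,f)$. For large $n$, estimate \eqref{sup} holds for $u_n$ with $R+1/n$ in place of $R$. For $q=\infty$ this is Theorem \ref{Bound}. For $q<\infty$, note that $\varphi_n'(r)\ge\mu$ if $R+1/n\le|r|\le M-1/n$. Extend $\varphi_n$ from $[-M+1/n,M-1/n]$ affinely to a $C^1$ function. Theorem \ref{Bound} applies to the modified problem, and for large $n$ its solution is bounded by $M-1/n$. By uniqueness, this solution is $u_n$.

Next let $v_n=\varphi_n(u_n)$ and $\Phi_n(r)=\int_0^r\varphi_n$. Inequality \eqref{conv2} with $E(u)=\int_\Omega\Phi_n(u)\,dx$ gives
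\[
\nu|\nabla v_n|^2_{L_2(\Omega_T)}\le|k|_{L_1((0,T))}|\Phi_n(u_0)|_1+\int_{\Omega_T}fv_n .
\]
This yields (ii) for $v_n$ and $\Phi_n$.

We show that every weak* cluster point $u$ of $(u_n)$ in $L_\infty(\Omega_T)$ is a weak solution. Along a subsequence, $v_n\rightharpoonup v$ in $L_2((0,T);\Ho)$ and, by (F2), $u_n\to u$ in $L_2((0,T);\Hm)$. So $\int u_nv_n\to\int uv$, and for all $w\in L_\infty(\Omega_T)$,
\[
0\le\int_{\Omega_T}(v_n-\varphi_n(w))(u_n-w)\to\int_{\Omega_T}(v-\varphi(w))(u-w).
\]
Taking $w=u\pm\eps h$ with bounded $h$ and letting $\eps\to0$ gives $v=\varphi(u)$. This is Minty's argument, as used in \cite{WWZ}. Now \eqref{weak}, (i) and (ii) pass to the limit.

The admissible data form a separable subset of $L_1(\Omega)\times L_1(\Omega_T)$. By \eqref{contr}, the maps $S_n$ are uniformly Lipschitz from this set into $L_1(\Omega_T)$. Choose a subsequence along which $S_n(u_0,f)$ converges weak* for a countable dense set of data. It then converges weak* for all admissible data, and we call the limit $S(u_0,f)$. Estimate \eqref{contr} is preserved, as its left-hand side is convex in $u_1-u_2$.
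\end{proof}

\section{$L_1$-contraction estimate and uniqueness}\label{S5}
Let $K\ge0$ be a constant such that, almost everywhere,
\[
\big|\big((A-A^{\mathsf T})\xi\,\big|\,\xi'\big)\big|\le2K(A\xi|\xi)^{1/2}(A\xi'|\xi')^{1/2},\qquad\xi,\xi'\in\iR^d .
\]
For symmetric $A$ we take $K=0$.

\begin{satz}\label{Unique}
Assume ($\mathcal{PC}$) and (HA), and let $\varphi(r)=|r|^{m-1}r$ with $|m-1|\sqrt{1+K^2}<1$. Any two bounded weak solutions with data satisfying (Hd) obey
\[
|(u_1-u_2)(t)|_1\le|u_{0,1}-u_{0,2}|_1+\big(l\ast|f_1-f_2|_1\big)(t),\quad\text{a.a.\ }t\in(0,T).
\]
Hence, for admissible data, $S(u_0,f)$ is the only bounded weak solution, and \eqref{contr} holds.
\end{satz}

Fix $\sigma\in(0,1)$ with $\sigma\ge|m-1|\sqrt{1+K^2}$. For $u=(u_1,u_2)\in\iR^2$ with $u_1u_2\ne0$ we write
\[
w=u_1-u_2,\qquad\varkappa(u)=\cosh\Big(\frac\sigma2\log\Big|\frac{u_1}{u_2}\Big|\Big).
\]
Let $\Psi$ be the even function with $\Psi(0)=0$ and $\Psi''(r)=\min\{1,1/|r|\}$. Thus $\Psi(r)=|r|\log|r|+\frac12$ for $|r|\ge1$.

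\begin{lemma}\label{Entropy}
Let $\tau>0$. There are an even convex function $\zeta\in C^2(\iR^2)$ with bounded first and second derivatives, and a locally integrable $\omega\ge0$ with $\omega(r)=\tau/|r|$ for large $|r|$, such that $\eta(u)=\Psi(w)+\zeta(u)$ satisfies
\begin{equation}\label{cone}
\big(\eta_{11}+\omega(u_1)\big)\big(\eta_{22}+\omega(u_2)\big)\ge\varkappa^2\eta_{12}^2\qquad\text{for }u_1u_2\ne0 .
\end{equation}
Here $\eta_{ij}=\partial_i\partial_j\eta$.
\end{lemma}
\begin{proof}
The function $\Theta=(\varkappa-1)|u_1u_2|^{1/2}/|w|$ is even and homogeneous of degree $0$. It tends to $0$ at the diagonal $\{w=0\}$ and, because $\sigma<1$, at the axes. Choose a smooth, even, $0$-homogeneous $\chi\not\equiv0$ on $\iR^2\setminus\{0\}$ with $0\le\chi\le1$, which vanishes near these three lines and equals $1$ where $\Theta\ge\tau/2$. With $u^\perp=(u_2,-u_1)$, put
\[
\zeta_0(u)=\frac14\int_{S^1}\frac{|(u|\xi^\perp)|\,\chi(\xi)}{|\xi_1-\xi_2||\xi_1\xi_2|}\,d\xi .
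\]
This function is even, convex and $1$-homogeneous. Away from the origin it is positive and smooth, with
\[
\nabla^2\zeta_0(u)=\frac{\chi(u)}{|w||u_1u_2|}\,u^\perp\otimes u^\perp .
\]
Let $\zeta$ be the composition of $\zeta_0$ with a smooth convex nondecreasing function that is constant near $0$ and has slope $1$ on $[1,\infty)$. Choose $R_0$ so large that, for $|u|\ge R_0$, we have $\nabla^2\zeta=\nabla^2\zeta_0$, and $|w|\ge1$ wherever $\chi\ne0$. Set $\omega(r)=\tau/|r|$ for $|r|\ge R_0$ and $\omega(r)=C_1|r|^{-\sigma}$ for $|r|<R_0$.

Suppose first that $|u_1|,|u_2|\ge R_0$. Then $|\eta_{12}|\le2/|w|$, and there are three cases. If $\chi(u)=1$ and $u_1u_2<0$, then $\eta_{12}=0$. If $\chi(u)=1$ and $u_1u_2>0$, then
\[
\eta_{11}=\frac{1+u_2/u_1}{|w|},\qquad\eta_{22}=\frac{1+u_1/u_2}{|w|},\qquad\eta_{12}=-\frac2{|w|},
\]
so $\eta_{11}\eta_{22}=\cosh^2\big(\frac12\log\frac{u_1}{u_2}\big)\eta_{12}^2\ge\varkappa^2\eta_{12}^2$. If $\chi(u)<1$, then $\Theta<\tau/2$. By the Cauchy--Schwarz inequality and the convexity of $\eta$, the square root of the left-hand side of \eqref{cone} is then at least
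\[
|\eta_{12}|+\tau|u_1u_2|^{-1/2}\ge\varkappa|\eta_{12}| .
\]

It remains to treat $|u_2|<R_0$, $|u_2|\le|u_1|$, and the symmetric case. Here $|\eta_{12}|\le C/(1+|u_1|)$ and $\varkappa^2\le|u_1/u_2|^\sigma$. Therefore
\[
\varkappa^2\eta_{12}^2\le\frac{C^2|u_2|^{-\sigma}}{1+|u_1|}\le\omega(u_1)\omega(u_2),
\]
provided that $C_1$ is large.
\end{proof}

For $u_1>u_2>0$, the Hessian in the second of the three cases is that of $2w\log w-u_1\log u_1+u_2\log u_2$. Up to sign, this is the derivative at $a=1$ of $(u_1^a-u_2^a)^{2/a-1}$, a function of the type considered in \cite{CJM}.

\begin{proof}[Proof of Theorem \ref{Unique}]
Let $|u_i|\le M$ and $v_i=\varphi(u_i)$. Put $\mathcal D_i=(A\nabla v_i|\nabla v_i)/\varphi'(u_i)$ on $\{u_i\ne0\}$ and $\mathcal D_i=0$ elsewhere.

{\em Step 1.} There is $C_0$ such that, for all Borel functions $h\ge0$,
\begin{equation}\label{weight}
\int_{\Omega_T}h(u_i)\,\mathcal D_i\le C_0\int_{-M}^Mh(r)\,dr .
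\end{equation}
To see this, let first $h\ge0$ be continuous with compact support in $\iR\setminus\{0\}$, and let $H(r)=\int_0^rh$. Then $H(u_i)$ is a Lipschitz function of $v_i$. Apply \eqref{conv2} with $E(u)=\int_\Omega\int_0^uH(r)\,dr\,dx$. This bounds the left-hand side of \eqref{weight} by $C_0\int_\iR h$, where
\[
C_0=\max_i\big(|k|_{L_1((0,T))}|u_{0,i}|_1+|f_i|_{L_1(\Omega_T)}\big).
\]
So the image of the measure $\mathcal D_i\,dx\,dt$ under $u_i$, which lives on $[-M,M]\setminus\{0\}$, has density at most $C_0$. This is \eqref{weight}.

Since $m<2$, the function $1/\varphi'$ is locally integrable. Hence $\nabla v_i/\varphi'(u_i)$ is square integrable on $\{u_i\ne0\}$. Letting $h\uparrow1$ in $H(u_i)$, we find that $u_i\in L_2((0,T);\Ho)$ and that $\nabla v_i=\varphi'(u_i)\nabla u_i$ on $\{u_i\ne0\}$. Both gradients vanish a.e.\ on $\{u_i=0\}$.

{\em Step 2.} On $\{u_1u_2\ne0\}$ we have
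\begin{equation}\label{cross}
\big|(A\nabla v_1|\nabla u_2)+(A\nabla v_2|\nabla u_1)\big|\le2\varkappa(u_1,u_2)\sqrt{\mathcal D_1\mathcal D_2}.
\end{equation}
Indeed, let $p_i=\varphi'(u_i)$, and let $\phi$ be the angle between $\nabla u_1$ and $\nabla u_2$ in the scalar product defined by the symmetric part of $A$. Splitting $A$ into its symmetric and skew parts bounds the left-hand side by
\[
\big((p_1+p_2)|\cos\phi|+K|p_1-p_2||\sin\phi|\big)\Big(\frac{\mathcal D_1\mathcal D_2}{p_1p_2}\Big)^{1/2}.
\]
Now \eqref{cross} follows from
\[
\frac{(p_1+p_2)^2+K^2(p_1-p_2)^2}{4p_1p_2}=1+(1+K^2)\sinh^2\Big(\frac{m-1}2\log\Big|\frac{u_1}{u_2}\Big|\Big)\le\varkappa^2 .
\]

{\em Step 3.} Fix $\tau>0$ and take $\eta,\omega$ from Lemma \ref{Entropy}. For $0<\delta<1/2$ put
\[
\eta^\delta(u)=\frac{\delta\,(\eta(u/\delta)-\eta(0))}{|\log\delta|},\qquad\omega^\delta(r)=\frac{\omega(r/\delta)}{\delta|\log\delta|}.
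\]
This pair again satisfies \eqref{cone}. The gradient of $\eta^\delta$ is Lipschitz and vanishes at $0$. So Lemma \ref{Conv} applies to $z=u=(u_1,u_2)$ and $E(u)=\int_\Omega\eta^\delta(u)\,dx$. By \eqref{cone} and \eqref{cross},
\[
\sum_{i,j}\eta^\delta_{ij}(u)\,(A\nabla v_i|\nabla u_j)\ge-\omega^\delta(u_1)\mathcal D_1-\omega^\delta(u_2)\mathcal D_2 .
\]
This also holds on $\{u_1u_2=0\}$, where the mixed terms vanish. Consequently
\[
\int_\Omega\eta^\delta(u)\,dx\le\int_\Omega\eta^\delta(u_{0,1},u_{0,2})\,dx+l\ast\int_\Omega\sum_if_i\,\partial_i\eta^\delta(u)\,dx+l\ast e_\delta,
\]
where $|e_\delta|_{L_1((0,T))}\le2C_0\int_{-M}^M\omega^\delta$ by \eqref{weight}. As $\delta\to0$, the last bound tends to $4C_0\tau$. Moreover, $\eta^\delta\to|w|$ and $\nabla\eta^\delta\to\sign(w)(1,-1)$ pointwise and boundedly on $[-M,M]^2$. Letting $\delta\to0$ and then $\tau\to0$ proves the estimate. The remaining assertions follow from Theorem \ref{Exist}.
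\end{proof}

\section{Non-uniqueness}\label{S6}
\begin{satz}\label{Non}
Let $\Omega$ be the unit disc in $\iR^2$, $T>0$ and $\delta\in(0,1)$. Suppose that one of the following holds.
\begin{itemize}
\item[(a)] $k=g_{1-\alpha}$ with $\alpha\in(0,1)$, and $\varphi(r)=|r|^{m-1}r$ with $m\sin^2(\pi\alpha/4)>1$.
\item[(b)] $k=\int_0^1g_\beta\,d\beta$, and $\varphi(r)=|r|^{m-1}r$ with $m>2$.
\item[(c)] $k$ is any $\mathcal{PC}$ kernel, and $\varphi$ is the odd function with $\varphi^{-1}(v)=\int_0^vs^{-1/2}e^{-\sin(16\log s)}\,ds$ for $v>0$.
\end{itemize}
Let $u_0(x)=\varphi^{-1}\big((1-|x|^2)/2\big)$. There are a symmetric matrix $A$ satisfying (HA) and a function $f$ with $|f-2|\le\delta$ such that \eqref{P} has at least two nonnegative bounded weak solutions.
\end{satz}

In all three cases $\varphi$ satisfies the assumptions of \cite[Theorem 6.1]{WWZ}, and in (a) and (b) so does $k$. We write $P(v)=\varphi'(\varphi^{-1}(v))$ for $v>0$. Thus $P(v)=mv^{1-1/m}$ in (a) and (b), and $P(v)=v^{1/2}e^{\sin(16\log v)}$ in (c). For functions that are smooth in time we put $Du=k\ast\partial_tu=\partial_t(k\ast[u-u(0)])$.

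\subsection{The cell problem}
Write $k(t)=k(\infty)+\Pi((t,\infty))$ a.e., where $\Pi$ is a measure on $(0,\infty)$ with $\int\min\{s,1\}\,\Pi(ds)<\infty$. If $w$ is smooth on $(-\infty,T]$ and vanishes for $t\le0$, Fubini's theorem gives
\begin{equation}\label{March}
Dw(t)=k(\infty)w(t)+\int_0^\infty\big(w(t)-w(t-s)\big)\,\Pi(ds).
\end{equation}
The corresponding symbol is
\[
\lambda(\omega)=k(\infty)+\int_0^\infty(1-e^{-i\omega s})\,\Pi(ds),\qquad\re\lambda\ge0 .
\]
There is a sequence of frequencies $\omega\to\infty$ along which, for all integers $j\ne0$,
\begin{equation}\label{freq}
|\lambda(\omega)|\to\infty,\qquad|\lambda(j\omega)|\le|j||\lambda(\omega)|,\qquad\lambda(j\omega)/|\lambda(\omega)|\to\ell_j .
\end{equation}
In case (a), $\lambda(\omega)=(i\omega)^\alpha$ and $\ell_j=(ij)^\alpha$. In case (b), $\lambda(\omega)=(i\omega-1)/\log(i\omega)$ and $\ell_j=ij$.

In case (c), $k\ast l=1$ forces $k(0+)=\infty$, so $\Pi$ has infinite mass. By Fatou's lemma, the mean of $\re\lambda$ over $(0,\omega)$ tends to $\infty$ with $\omega$. Also $\lambda(\omega)/\omega\to0$, by dominated convergence. Take $\omega'\to\infty$ with $|\lambda(\omega')|\to\infty$, and let $\omega$ maximize $|\lambda(s)|/s$ over $s\ge\omega'$. The first two properties in \eqref{freq} follow, and a diagonal subsequence has the third. From now on all limits in $\omega$ are taken along this sequence.

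Let $\iT=\iR/2\pi\mathbb Z$, with variable $\vartheta$ and mean value $[\,\cdot\,]$. Let $H^s$ denote the Sobolev space of real functions on $\iT$ with mean zero, and let $L$ be the Fourier multiplier with symbol $\ell_j$. For $a,b\in C^\infty(\iT)$ with $a>0$, and for $\rho>0$, consider
\begin{equation}\label{cell}
\rho L\xi=\big(a(\xi'+b)\big)',\qquad G(\rho):=[ab(\xi'+b)] .
\end{equation}
Since $[\xi L\xi]\ge0$, the Lax--Milgram lemma gives a unique solution $\xi\in H^1$. It depends smoothly on $\rho$.

\begin{lemma}\label{Cell}
In each of the cases (a)--(c) there are $a,b$ as above, $\tau>0$, $\sigma,\varrho\in(0,1)$ and $v_*\in[\varrho,1)$ such that $P(\varrho v)=\varrho^\sigma P(v)$ for all $v>0$, and such that $Q(v):=G(\tau/P(v))$ satisfies
\begin{equation}\label{Q}
Q>0>Q'\ \text{ on }[v_*,1],\qquad Q(1)<\varrho\,Q(v_*).
\end{equation}
\end{lemma}
\begin{proof}
For $a=1$ and $b=\cos\vartheta$ we find, with $c=\re\ell_1\in[0,1]$,
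\begin{equation}\label{Gexp}
G(\rho)=\frac12\re\frac{\rho\ell_1}{1+\rho\ell_1},\qquad\frac{\rho G'}{G}=1+\frac\rho{\rho+c}-\frac{2\rho(\rho+c)}{1+2c\rho+\rho^2}.
\end{equation}
Thus $\rho G'/G\ge1/2$ for $\rho\le1/5$. In case (c) take $\sigma=1/2$, $\varrho=e^{-\pi/8}$, $v_*=e^{-1/16}$ and $\tau=P(v_*)/5$. Then $P'>0$ on $[v_*,1]$, and $Q(1)/Q(v_*)\le e^{-(\sin1)/2}<\varrho$.

In cases (a) and (b) let $\sigma=1-1/m$. It suffices to find $a,b,\rho$ with
\begin{equation}\label{super}
G(\rho)>0,\qquad\sigma\rho\,G'(\rho)>G(\rho).
\end{equation}
Indeed, with $\tau=\rho P(1)$ the function $vQ(v)$ then has negative derivative at $v=1$, and \eqref{Q} holds for $v_*=\varrho$ close to $1$. In case (b) we have $c=0$, so $\rho G'/G\to2$ as $\rho\to0$ in \eqref{Gexp}. Since $\sigma>1/2$, \eqref{super} follows.

In case (a) put $\alpha'=\pi\alpha/2$ and $B=-\partial_\vartheta a\,\partial_\vartheta$, and take $b=-\psi'$ with smooth $\psi$ of mean zero. Then \eqref{cell} reads $(L^{-1}+\rho B^{-1})L\xi=\psi$, and
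\begin{equation}\label{Gform}
G(\rho)=\rho\,[\psi L\xi]=\rho\,\big[\psi\,(L^{-1}+\rho B^{-1})^{-1}\psi\big].
\end{equation}
The operator $L^{-1}:H^{-\alpha/2}\to H^{\alpha/2}$ is bounded and coercive, and $B^{-1}$ is symmetric and nonnegative. If $F$ is a primitive of $h$, then
\[
[hB^{-1}h]=\min_{c'\in\iR}\,[a^{-1}(F-c')^2].
\]
Now vary $a$ so that the measures $a^{-1}d\vartheta/2\pi$ converge weakly to $\delta_0+\delta_\pi$. As $\alpha<1$, the primitives with mean zero of the unit ball of $H^{-\alpha/2}$ form a relatively compact subset of $C(\iT)$. Hence, uniformly on this ball,
\[
[hB^{-1}h]\to\tfrac12\big(F(\pi)-F(0)\big)^2=[he]^2,\qquad e=\tfrac\pi{\sqrt2}\sign(\sin\vartheta)\in H^{\alpha/2}.
\]
That is, $B^{-1}\to e\otimes e$ in operator norm.

At the same time let $\psi$ tend in $H^{\alpha/2}$ to $\tilde e=\mathcal He$, where $\mathcal H$ has the symbol $i\sign j$. Since $L=|\partial_\vartheta|^\alpha(\cos\alpha'+\sin\alpha'\,\mathcal H)$, we have, with $E=[e|\partial_\vartheta|^\alpha e]>0$,
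\[
[eLe]=[\tilde eL\tilde e]=E\cos\alpha',\qquad[\tilde eLe]=-[eL\tilde e]=E\sin\alpha' .
\]
By \eqref{Gform} and the inversion formula for a rank one perturbation, $G$ converges together with its derivative to
\[
\rho\Big([\tilde eL\tilde e]-\frac{\rho\,[\tilde eLe][eL\tilde e]}{1+\rho[eLe]}\Big)=\rho E\,\frac{\cos\alpha'+\rho E}{1+\rho E\cos\alpha'} .
\]
At $\rho=1/E$, the quotient $\rho G'/G$ of this limit equals $2/(1+\cos\alpha')=\cos^{-2}(\pi\alpha/4)$. The assumption in (a) says that $\sigma>\cos^2(\pi\alpha/4)$. So \eqref{super} holds for some smooth $a$ and $\psi$.
\end{proof}

We fix the objects given by Lemma \ref{Cell}.

\subsection{Oscillating solutions in one layer}
Let $I$ be a compact interval and $\tau'>0$. Let $a_0$, $\beta$ and $U>0$ be smooth functions of $(t,z)\in[0,T]\times I$, where $\beta$ vanishes near $t=0$ and near $\partial I$. Put $V=\varphi(U)$, $n=\lceil(|\lambda(\omega)|/\tau')^{1/2}\rceil$ and $\vartheta=ny+\omega t$ with $y\in\iT$. Let $\mathcal L_\omega$ be the divergence form operator in $(z,y)$ associated with the quadratic form
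\begin{equation}\label{form}
a_0v_z^2+a(\vartheta)\big(v_y+\beta b(\vartheta)v_z\big)^2 .
\end{equation}
Explicitly, $\mathcal L_\omega v=\partial_z(a_0v_z+\beta b\Sigma)+\partial_y\Sigma$ with $\Sigma=a(v_y+\beta bv_z)$. The next lemma is a two-scale expansion of the kind familiar from periodic homogenization.

\begin{lemma}\label{Layer}
There are smooth functions $u_\omega(t,z,y)$, equal to $U$ outside $\supp\beta\times\iT$, such that uniformly as $\omega\to\infty$,
\begin{gather*}
u_\omega\to U,\qquad\int_\iT|\nabla_{z,y}\varphi(u_\omega)|^2\,dy\le C(a,b)(1+\beta^2)V_z^2+o(1),\\
Du_\omega-\mathcal L_\omega\varphi(u_\omega)\to DU-\partial_z\Big(\big(a_0+\beta^2G(\tau'/P(V))\big)V_z\Big).
\end{gather*}
\end{lemma}
\begin{proof}
Let $L_\omega$ be the multiplier with symbol $\lambda(j\omega)/n^2$, and let $p=\varphi'(U)$. By \eqref{freq}, this symbol has nonnegative real part and modulus at most $\tau'|j|$, and $L_\omega\to\tau'L$ in norm from $H^1$ to $H^{-1}$. By the Lax--Milgram lemma and bootstrapping, $L_\omega-p\,\partial_\vartheta a\partial_\vartheta$ is an isomorphism from $H^{s+2}$ onto $H^s$ for all integers $s\ge-1$. Its inverse is bounded uniformly in $\omega$, together with all derivatives in $p$. So the functions of $(t,z,\vartheta)$ defined below are bounded in every $C^s$, uniformly in $\omega$.

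Let $\xi$ solve \eqref{cell} with $p^{-1}L_\omega$ in place of $\rho L$, and put $G_\omega=[ab(\xi'+b)]$. Then $G_\omega\to G(\tau'/p)$ in $C^1([0,T]\times I)$. Testing with $\xi$ gives $[a(\xi'+b)^2]\le[ab^2]$. Define
\begin{align*}
u^{(1)}&=p^{-1}\beta V_z\,\xi,\\
H&=\partial_z\big(a_0V_z+\beta^2V_z\,ab(\xi'+b)\big)+\partial_\vartheta\Big(a\beta b\,\partial_z(pu^{(1)})+\tfrac a2\varphi''(U)\,\partial_\vartheta(u^{(1)})^2\Big).
\end{align*}
Let $u^{(2)}$ be the solution with mean zero of
\[
L_\omega u^{(2)}-p\,\partial_\vartheta(a\,\partial_\vartheta u^{(2)})=H-[H].
\]
Both $u^{(1)}$ and $u^{(2)}$ vanish for $(t,z)\notin\supp\beta$. Set $u_\omega=U+n^{-1}u^{(1)}+n^{-2}u^{(2)}$, evaluated at $\vartheta=ny+\omega t$.

By Taylor's formula, in $C^2$ with respect to $(z,\vartheta)$,
\[
\varphi(u_\omega)=V+n^{-1}pu^{(1)}+n^{-2}\big(pu^{(2)}+\tfrac12\varphi''(U)(u^{(1)})^2\big)+O(n^{-3}).
\]
As $\partial_y=n\partial_\vartheta$, this yields the gradient bound and
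\[
\mathcal L_\omega\varphi(u_\omega)=n\beta V_z\big(a(\xi'+b)\big)'+p\,\partial_\vartheta(a\,\partial_\vartheta u^{(2)})+H+O(n^{-1}).
\]
Extend $u^{(i)}$ by zero to $t<0$. By \eqref{March}, the function $D\big(u^{(i)}(t,z,ny+\omega t)\big)$ differs from $n^2L_\omega u^{(i)}$ by
\[
\int_0^\infty\big(u^{(i)}(t,z,\vartheta-\omega s)-u^{(i)}(t-s,z,\vartheta-\omega s)\big)\,\Pi(ds).
\]
This is bounded by $C\int\min\{s,1\}\,\Pi(ds)$, independently of $\omega$. Hence
\[
Du_\omega=DU+nL_\omega u^{(1)}+L_\omega u^{(2)}+O(n^{-1}).
\]
The terms of order $n$ cancel by the choice of $\xi$, and we obtain
\[
Du_\omega-\mathcal L_\omega\varphi(u_\omega)=DU-[H]+O(n^{-1}).
\]
Since $[H]=\partial_z\big((a_0+\beta^2G_\omega)V_z\big)$, the lemma is proved.
\end{proof}

\subsection{Proof of Theorem \ref{Non}}
We construct two weak solutions that violate \eqref{contr}. Let $r=|x|$ and $z=(1-r^2)/2$, and let $y$ be the polar angle. Then $dx=dz\,dy$ and $|\nabla v|^2=r^2v_z^2+r^{-2}v_y^2$.

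{\em Step 1: a larger profile with smaller flux.} By \eqref{Q} there is $\chi\in C_0^\infty((v_*,1))$ with $0\le\chi<1$ and $\int\chi^2(-Q'/Q)=\log(1/\varrho)$. Let $W_0$ solve
\[
W_0'=-\chi^2W_0\,Q'/Q\quad\text{on }[\varrho,1],\qquad W_0(1)=1 .
\]
Then $W_0(\varrho)=\varrho$, and $W_0$ is constant near both endpoints. So the rule $W_0(\varrho z)=\varrho W_0(z)$ extends $W_0$ smoothly to $(0,\infty)$. Fix $\eps\in(0,1/2)$ so small that $W:=W_0-\eps z$ satisfies $W>\chi^2W_0$ on $[\varrho,1]$. Then $W$ is comparable to $z$, and $W'$ is bounded.

For $z\in[\varrho,1]$ and small $s\ge0$ define the smooth function
\[
\hat\beta(s,z)=\chi\cdot\bigg(\frac{W_0\,Q'}{Q\,W\,(1+sW')\int_0^1Q'(z+s'sW)\,ds'}\bigg)^{1/2},
\]
understood to be zero outside $\supp\chi$. At $s=0$ we have $\hat\beta^2Q=\chi^2W_0/W<1$. Hence there are $s_0,c_0>0$ with $\hat\beta^2Q\le1-c_0$ for $0\le s\le s_0$. By definition,
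\[
\hat\beta^2\big(Q(z+sW)-Q(z)\big)=-\frac{sW_0'}{1+sW'},
\]
and therefore
\begin{equation}\label{flux}
\big(1-\hat\beta^2Q(z)+\hat\beta^2Q(z+sW)\big)(1+sW')=1-\eps s .
\end{equation}

Fix $z_0=\varrho^{j_0}<\eps/2$. Near $z_0$ we have $W=z_0-\eps z$. We can thus redefine $W$ on $[z_0,1/2]$ so that it stays smooth, is nonnegative, convex and nonincreasing there, and vanishes near $1/2$. Put
\[
\varsigma=2\eps\quad\text{for }z\le z_0,\qquad\varsigma=\Delta W=r^2W''-2W'\ge0\quad\text{for }z>z_0 .
\]
Let $s:[0,T]\to[0,s_0]$ be smooth, with $s=0$ on $[0,T/2]$ and $\dot s>0$ on $(T/2,T]$. Define
\[
V_1=z+s(t)W(z),\qquad V_2=z,\qquad U_i=\varphi^{-1}(V_i),\qquad F=DU_1 .
\]
Then $U_2=u_0$ and $U_1-U_2=l\ast F$. Since $P(v)$ is comparable to $v^\sigma$, the derivative $\partial_tU_1=\dot sW/P(V_1)$ is bounded. It is nonnegative, and positive for $t>T/2$, $z\le z_0$. Hence $F$ has the same three properties. We take $s$ so small in $C^1$ that $|F-s\varsigma|\le\delta/2$.

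{\em Step 2: the coefficients and the solutions.} Let $\kappa:[0,T]\to[0,1]$ be smooth, zero near $t=0$ and equal to $1$ on $[T/2,T]$. On the layer $I_j=[\varrho^{j+1},\varrho^j]$, $j\ge j_0$, put
\[
\beta(t,z)=\kappa(t)\hat\beta(s(t),\varrho^{-j}z),\qquad a_0=1-\beta^2Q(\varrho^{-j}z),\qquad\tau_j=\varrho^{j\sigma}\tau .
\]
Then $c_0\le a_0\le1$ and $G(\tau_j/P(v))=Q(\varrho^{-j}v)$. By \eqref{flux} for $t\ge T/2$, and because $V_1=V_2$ for $t\le T/2$,
\begin{equation}\label{flux2}
\big(a_0+\beta^2G(\tau_j/P(V_i))\big)\partial_zV_i=\begin{cases}1-\eps s(t),&i=1,\\1,&i=2.\end{cases}
\end{equation}

For $z>z_0$ let $A$ be the identity matrix and $u_i=U_i$. For $z\in I_j$ let $A$ be the symmetric matrix for which $(A\nabla v|\nabla v)$ is the form \eqref{form}, with $(r^2a_0,r\beta,\tau_j)$ in place of $(a_0,\beta,\tau')$ and with a frequency $\omega_j$ still to be chosen. On this layer let $u_i$ be the function that Lemma \ref{Layer} assigns to $U_i$. The matrix $A$ satisfies (HA) with constants independent of the $\omega_j$.

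Near the endpoints of each layer, $u_i=U_i$ is radial and $A\nabla\varphi(u_i)=\nabla V_i$. So $u_i$ and $A\nabla\varphi(u_i)$ are smooth in $[0,T]\times\Omega$, and $u_i(0)=u_0$. Define
\[
f_i=Du_i-\dv(A\nabla\varphi(u_i)).
\]
Let $0<\delta'<\delta/2$, and note that $\partial_zr^2=-2$. By Lemma \ref{Layer} and \eqref{flux2}, we can choose each $\omega_j$ so large that in all of $\Omega_T$
\begin{equation}\label{errors}
|u_i-U_i|\le\delta',\qquad|f_1-(2+F-s\varsigma)|\le\delta',\qquad|f_2-2|\le\delta' .
\end{equation}
We can also arrange that $|\varphi(u_i)-V_i|\le z/2$, and that $\int_\iT|\nabla\varphi(u_i)|^2dy$ is bounded uniformly in $t$ and $z$. Then $\varphi(u_i)$ is positive, tends to $0$ at $\partial\Omega$, and belongs to $L_\infty((0,T);\Ho)$. The identity $u_i=u_0+l\ast Du_i$, tested with functions in $C_0^\infty(\Omega)$, gives \eqref{weak}. Thus $u_i$ is a positive bounded weak solution with data $(u_0,f_i)$, and $|f_i-2|\le\delta$.

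{\em Step 3: conclusion.} By \eqref{errors},
\[
u_1-u_2\ge l\ast F-2\delta',\qquad(f_1-f_2)_+\le F-\min\{F,s\varsigma\}+2\delta' .
\]
Therefore
\[
\int_0^T\Big(|(u_1-u_2)_+|_1-l\ast|(f_1-f_2)_+|_1\Big)dt\ge\int_0^Tl\ast\big|\min\{F,s\varsigma\}\big|_1\,dt-C\delta',
\]
with $C$ independent of $\delta'$. The integral on the right does not depend on $\delta'$ either. It is positive, because $\min\{F,s\varsigma\}>0$ for $t>T/2$, $z\le z_0$, and because $1\ast l>0$ on $(0,\infty)$. So, for small $\delta'$, the solutions $u_1$ and $u_2$, which have the same initial value, violate \eqref{contr}.

The data $(u_0,f_i)$ are admissible with $q=\infty$. By Theorem \ref{Exist}, the solutions $S(u_0,f_1)$ and $S(u_0,f_2)$ do satisfy \eqref{contr}. They are nonnegative, since $S(0,0)=0$ and $S$ preserves order. Hence $u_i\ne S(u_0,f_i)$ for at least one $i$, and the theorem holds with $f=f_i$. \qed

\end{document}
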